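\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cU{\mathcal U}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\NE{\overline{NE}}

\begin{document}

\title{Frankel conjecture and negative bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact K\"ahler manifold with holomorphic sectional curvature at least $2$ and orthogonal bisectional curvature at least $-1$. We prove that $X$ is Fano, that its cone of curves is simplicial and spanned by free rational curves, and that every contraction of $X$ is a smooth fibration. No upper curvature bound and no volume bound is assumed, and the constant $-1$ is optimal in every dimension $n\geq 2$. By a recent theorem of Jiang and Li it follows that $X$ is an iterated bundle of rational homogeneous spaces, and is itself homogeneous when $b_2=1$. The proof runs the minimal model program with scaling of the K\"ahler class. At each step a weighted curvature inequality on $X$ shows that the curves to be contracted have lifts of area too small to be obstructed.
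\end{abstract}

\section{Introduction and main results}

The subject of this paper is how much negative bisectional curvature a compact K\"ahler manifold can carry before the structure predicted by the Frankel conjecture breaks down.

Frankel \cite{Frankel} conjectured that positive bisectional curvature characterizes $\P^n$, and this was proved by Mori \cite{Mori} and Siu--Yau \cite{SY}. Nonnegative bisectional curvature was treated by Howard--Smyth--Wu \cite{HSW} and Mok \cite{Mok}; the simply connected examples are the Hermitian symmetric spaces of compact type. Chen \cite{Chen} and Gu--Zhang \cite{GZ} extended the theory to the orthogonal bisectional curvature, and He--Sun \cite{HS} proved the Sasaki version of the conjecture. In all these theorems the sign condition is imposed exactly.

The classification results we know of below zero, in general dimension, are perturbative. Bamler--Cabezas-Rivas--Wilking \cite{BCW} treat almost nonnegative curvature, with a threshold that depends on the dimension and on bounds for the volume and the diameter. Cao--Yang \cite{CY} treat holomorphic sectional curvature that is almost $1/2$-pinched, with a threshold that depends on the dimension. Positive holomorphic sectional curvature alone implies rational connectedness \cite{Yang}, but it is very flexible: every rational surface admits it \cite{Hitchin, Zhang}.

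Write $H$ for the holomorphic sectional curvature and $B^\perp$ for the bisectional curvature of pairs of orthogonal directions. The Fubini--Study metric is normalized to have $H=2$ and $B^\perp=1$. We consider the condition
\begin{equation}\label{cond}
H\geq 2,\qquad B^\perp\geq -1 .
\end{equation}
Up to scaling, it says that $H>0$ and $B^\perp\geq-\frac12\min H$. It holds for every Hermitian symmetric space of compact type, of any rank, and it allows arbitrarily large curvature and arbitrarily small volume.

A \emph{contraction} is a surjective morphism with connected fibers onto a normal projective variety. It is \emph{elementary} if it lowers the Picard number by one. Following \cite{JL}, a \emph{beautiful family} on a projective manifold is a proper covering component of the normalized space of rational curves all of whose members are free. The main result is the following.

\begin{thm}\label{main}
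Let $(X,g)$ be a compact connected K\"ahler manifold satisfying \eqref{cond}, and let $r=b_2(X)$.
\begin{enumerate}
\item $X$ is a Fano manifold, and its cone of curves is a simplicial cone spanned by $r$ free rational curves.
\item Every contraction of $X$ is a smooth morphism onto a projective manifold.
\item There is a tower of smooth elementary contractions
\[X=Y_0\to Y_1\to\cdots\to Y_r=\{\mathrm{pt}\}\]
all of whose fibers are Fano manifolds of Picard number one with a beautiful family. The same holds for the fibers of every elementary contraction of $X$.
\end{enumerate}
\end{thm}

The constant in \eqref{cond} does not depend on the dimension, and it cannot be improved in any dimension $n\ge 2$.

\begin{thm}\label{sharp}
For every $n\geq2$ and $\epsilon>0$ there is a compact K\"ahler manifold of dimension $n$, with $H\geq2$ and all bisectional curvatures at least $-1-\epsilon$, that has a nontrivial birational contraction. For $n\geq 3$ it is not Fano.
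\end{thm}

Jiang and Li have recently proved, as the main step of their solution of the Campana--Peternell conjecture, that \emph{a projective manifold of Picard number one with a beautiful family is a rational homogeneous space} \cite[Theorem 35.2]{JL}. The next two statements, and only these, depend on that preprint.

\begin{cor}\label{homog}
A compact K\"ahler manifold satisfying \eqref{cond} is an iterated holomorphic fiber bundle whose fibers are rational homogeneous spaces. Its integral cohomology is torsion free and vanishes in odd degrees. If $b_2=1$, it is rational homogeneous.
\end{cor}

\begin{cor}\label{KE}
A compact K\"ahler--Einstein manifold with $b_2=1$ satisfying \eqref{cond} is isometric to a Hermitian symmetric space.
\end{cor}

Corollary \ref{KE} carries the $b_2=1$ case of the theorems of Berger \cite{Berger} and Mok--Zhong \cite{MZ} below zero. We expect more to be true, namely that \eqref{cond} always forces $X$ to be biholomorphic to a Hermitian symmetric space. We do not prove this, and for $b_2>1$ we do not prove that the total space of the tower is homogeneous.

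It is useful to compare with the known proofs of the Frankel conjecture. One line of argument deforms the metric to a canonical one, through the Ricci flow and, in \cite{HS}, through a further variation of the Reeb field. It rests on a maximum principle that preserves the sign of the curvature, and we know of no such principle for \eqref{cond}. The other line, that of Mori and Siu--Yau, uses the fact that all rational curves are free. Under \eqref{cond} this survives for curves whose area is less than that of a Fubini--Study line. So the difficulty is to find enough curves of small area.

One such curve is easy to find. The bound $H\geq2$ gives a lower bound for the total scalar curvature, and Mori's cone theorem then produces an extremal curve of small area; see \cite{Tsiamis} for sharp systolic inequalities of this kind. Contracting it gives a smooth fibration $X\to Y_1$. At this point the obvious induction fails. The base is not known to inherit a K\"ahler metric satisfying \eqref{cond}, and the scalar curvature of $X$ hardly sees the base when the fibers are small.

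We therefore never put a metric on the base. We push down only a cohomology class, following the minimal model program with scaling, and carry out every estimate on $X$. The successive nef thresholds form an increasing sequence of weights on the filtration of $T_X$ by relative tangent bundles. Because the weights increase, all second fundamental forms enter with a favorable sign. The resulting inequality (Proposition \ref{weighted}) gives the same sharp area bound at every step, however different the sizes of the fibers are.

The article is organized as follows. Section \ref{S2} fixes conventions and shows that curves of small area are free. Section \ref{S3} contains the weighted inequality and the proofs of Theorem \ref{main} and its corollaries, assuming two algebro-geometric results that are proved in Section \ref{S4}. Section \ref{S5} proves Theorem \ref{sharp}, and Section \ref{S6} lists some open questions.

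\section{Preliminaries in K\"ahler geometry}\label{S2}

\subsection{Curvature}
Let $\omega=\sqrt{-1}\,g_{i\bar j}dz^i\wedge d\bar z^j$ be the K\"ahler form, and put
\[
R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}+g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}.
\]
For unit $(1,0)$ vectors $u,v$ we set $B(u,v)=R(u,\bar u,v,\bar v)$ and $H(u)=B(u,u)$. We identify real $(1,1)$ forms with Hermitian forms so that $\omega$ corresponds to $g$. Throughout,
\[A=\frac1{2\pi}[\omega].\]
For the Fubini--Study form $\ddb\log(1+|z|^2)$ this is the hyperplane class.

Curvature increases in holomorphic quotient bundles. So if $\cF\subset T_X$ is a holomorphic subbundle, the class $2\pi c_1(T_X/\cF)$ contains a closed form $\rho_{\cF}$ with
\begin{equation}\label{quot}
\rho_{\cF}(u,\bar u)\geq\sum_j R(u,\bar u,e_j,\bar e_j),
\end{equation}
where $e_j$ runs over a unitary basis of $\cF^\perp$.

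We also need the averaging argument of Berger \cite{Berger}, in the weighted form due to Royden \cite{Royden}.

\begin{lem}\label{royden}
Suppose $H\geq2$ at a point. For any unitary frame $e_1,\dots,e_n$ there and any $w_1,\dots,w_n>0$,
\[
\sum_{i,j}w_iw_jR_{i\bar ij\bar j}\geq\Big(\sum_i w_i\Big)^2+\sum_iw_i^2 .
\]
Equality holds only if $H\equiv2$ at that point.
\end{lem}

\begin{proof}
Let $Z=\sum\sqrt{w_i}\,\zeta_ie_i$, where the $\zeta_i$ are independent standard complex Gaussian variables. By the K\"ahler symmetries, the expectation of $R(Z,\bar Z,Z,\bar Z)$ is twice the left side. The expectation of $|Z|^4$ is the right side. Now use $R(Z,\bar Z,Z,\bar Z)\geq2|Z|^4$.
\end{proof}

\subsection{Rational curves}
A compact K\"ahler manifold with $H>0$ is projective and rationally connected \cite{Yang}. Rational connectedness passes to images. A rationally connected projective manifold $Y$ is simply connected and has $H^i(Y,\cO_Y)=0$ for $i>0$. Hence $H^2(Y,\R)$ is the space $N^1(Y)$ of real divisor classes, and its K\"ahler cone is the ample cone. We write $N_1(Y)$ for the dual space and $\NE(Y)$ for the closed cone of curves.

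By a \emph{rational curve} we mean a nonconstant morphism $h:\P^1\to Y$, and $D\cdot h$ denotes the degree of $h^*D$. The curve is \emph{free} if $h^*T_Y$ has no summand of negative degree. In that case $-K_Y\cdot h\geq2$. Curves of bounded degree with respect to an ample class lie in finitely many numerical classes.

Mori's cone theorem \cite[Theorem 1.24]{KM} states that
\begin{equation}\label{cone}
\NE(Y)=\NE(Y)_{K_Y\geq0}+\sum_j\R_{\geq0}[h_j],
\end{equation}
where the $h_j$ are rational curves with $0<-K_Y\cdot h_j\leq\dim Y+1$.

\begin{defi}
The numerical class $\beta$ of a rational curve is \emph{indecomposable} if it is not a sum of two or more classes of rational curves. It is \emph{good} if it is indecomposable and every rational curve of class $\beta$ is free.
\end{defi}

\subsection{Curves of small area}
The lower bound on $B^\perp$ enters the proof of Theorem \ref{main} only through the next lemma.

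\begin{lem}\label{free}
If $B^\perp\geq-1$, then every rational curve $h:\P^1\to X$ with $A\cdot h<1$ is free.
\end{lem}

\begin{proof}
Suppose there is a surjection $h^*T_X\to Q$ onto a line bundle of degree at most $-1$. The composite $T_{\P^1}\to Q$ vanishes for degree reasons. So the orthogonal complement of the kernel is perpendicular to the image of $dh$. The quotient metric on $Q$ therefore has curvature form at least $-h^*\omega$. Integrating gives $\deg Q\geq-A\cdot h>-1$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{S3}

\subsection{The weighted inequality}
Royden's lemma is the main curvature input in the work of Wu--Yau \cite{WY} on negative holomorphic sectional curvature. In positive curvature, maximum principles with a trace over selected directions were used by Yang \cite{Yang} and Ni--Zheng \cite{NZ}. Here we take the trace with weights dictated by a filtration. Only the bound on $H$ is needed.

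\begin{prop}\label{weighted}
Let $X$ be a compact K\"ahler manifold with $H\geq2$. Let
\[0=\cF_0\subset\cF_1\subset\dots\subset\cF_k=T_X\]
be holomorphic subbundles, with $d_i=\operatorname{rank}\cF_i/\cF_{i-1}>0$. Suppose $0<x_1\leq\dots\leq x_k$ and the class
\[A-\sum_{i=1}^k x_i\,c_1(\cF_i/\cF_{i-1})\]
is nef. Then $S=\sum d_ix_i$ satisfies
\begin{equation}\label{ineq}
S^2+\sum_{i=1}^kd_ix_i^2\leq S .
\end{equation}
Moreover, either $H\equiv2$ or
\begin{equation}\label{last}
(d_k+1)\,x_k<1 .
\end{equation}
\end{prop}

\begin{proof}
Put $x_0=0$ and
\[\theta=\sum_{i=0}^{k-1}(x_{i+1}-x_i)\,\rho_{\cF_i}.\]
This form represents $2\pi\sum x_ic_1(\cF_i/\cF_{i-1})$. At any point choose a unitary frame $e_1,\dots,e_n$ adapted to the filtration, and set $w_j=x_i$ when $e_j\in\cF_i\cap\cF_{i-1}^\perp$. The coefficients $x_{i+1}-x_i$ are nonnegative, so \eqref{quot} gives
\begin{equation}\label{theta}
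\theta(u,\bar u)\geq\sum_jw_jR(u,\bar u,e_j,\bar e_j).
\end{equation}

Let $\epsilon>0$. By nefness there is a smooth function $\phi$ with
\[(1+\epsilon)\omega-\theta+\ddb\phi>0.\]
At a maximum point of $\phi$ we get $\theta\leq(1+\epsilon)\omega$. Evaluate this on $e_i$, multiply by $w_i$, and sum. By \eqref{theta} and Lemma \ref{royden},
\[
(1+\epsilon)S\geq\sum_{i,j}w_iw_jR_{i\bar ij\bar j}\geq S^2+\sum_id_ix_i^2 .
\]
Letting $\epsilon\to0$ proves \eqref{ineq}.

Write $d=d_k$, $x=x_k$ and $S=dx+s$. Then
\[S^2+dx^2-(d+1)xS=s^2+(d-1)xs .\]
Together with \eqref{ineq}, this gives $(d+1)xS\leq S-s^2$. If $k\geq2$, then $s>0$ and \eqref{last} follows.

If $k=1$ we obtain $(n+1)x_1\leq1$. In the case of equality $(n+1)A-c_1(X)$ is nef. Intersecting with $A^{n-1}$ shows that the mean of $\sum_{i,j}R_{i\bar ij\bar j}$ is at most $n(n+1)$. Lemma \ref{royden} with all $w_i=1$ then gives $H\equiv2$.
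\end{proof}

\subsection{The main argument}
We use two facts whose proofs are given in Section \ref{S4}.

\begin{prop}\label{quotient}
Let $Y$ be a rationally connected projective manifold, and let $\beta_1,\dots,\beta_p$ be good classes on $Y$. There is a smooth morphism $f:Y\to Y'$ onto a projective manifold, with rationally connected fibers, such that:
\begin{enumerate}
\item[(a)] a curve is contracted by $f$ if and only if its class lies in the linear span of the $\beta_i$;
\item[(b)] every class in $N^1(Y)$ that vanishes on all the $\beta_i$ is pulled back from $N^1(Y')$;
\item[(c)] if $p=1$, every fiber is a Fano manifold of Picard number one with a beautiful family.
\end{enumerate}
\end{prop}

\begin{lem}\label{lift}
Let $f:Y\to Y'$ be a smooth surjective morphism of projective manifolds with rationally connected fibers. Every rational curve $h$ in $Y'$ has a lift $\tilde h:\P^1\to Y$ with $c_1(T_{Y/Y'})\cdot\tilde h\leq0$.
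\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
If $H\equiv2$, then $X$ is $\P^n$ and there is nothing to prove. So we may assume that \eqref{last} holds whenever Proposition \ref{weighted} applies.

We construct by induction smooth elementary contractions $X=Y_0\to\dots\to Y_k$, numbers $0=x_0<x_1\leq\dots\leq x_k$, and a class $A_k\in N^1(Y_k)$. Writing $\pi_i:X\to Y_i$ for the composite maps, we require:
\begin{enumerate}
\item[(i)] $A=\pi_k^*A_k+\sum_{i=1}^kx_i\,\pi_{i-1}^*c_1(T_{Y_{i-1}/Y_i})$;
\item[(ii)] $A_k+x_kK_{Y_k}$ is nef;
\item[(iii)] every rational curve $h$ in $Y_k$ has a lift $\tilde h$ to $X$ with $A\cdot\tilde h\leq A_k\cdot h$.
\end{enumerate}
For $k=0$ take $A_0=A$. Suppose these data are given and $Y=Y_k$ has dimension $m>0$.

\medskip
\emph{Step 1: a curve at the nef threshold.} Fix an ample class $L$ on $Y$, and $c>0$ such that $A-c\,\pi_k^*L$ is ample. By (iii),
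\begin{equation}\label{pos}
A_k\cdot h\geq c\,L\cdot h>0\qquad\text{for every rational curve $h$ in $Y$.}
\end{equation}
Let $x_{k+1}$ be the largest number $x\geq x_k$ for which $A_k+xK_Y$ is nef. It exists by (ii), since $K_Y$ is not nef. For $k=0$ it is positive, because $A$ is ample. Put
\[D=A_k+x_{k+1}K_Y .\]

For $0<\epsilon<1$ the class $D+\epsilon K_Y$ is not nef, but it is nonnegative on $\NE(Y)_{K_Y\geq0}$. By \eqref{cone} it is negative on a rational curve $h_\epsilon$ with $0<-K_Y\cdot h_\epsilon\leq m+1$. Thus $A_k\cdot h_\epsilon<(x_{k+1}+1)(m+1)$. By \eqref{pos} the curves $h_\epsilon$ lie in finitely many numerical classes. Letting $\epsilon\to0$, we find a rational curve $h$ with $D\cdot h=0$ and $-K_Y\cdot h\leq m+1$.

Among all rational curves on which $D$ vanishes, choose one of least $A_k$-degree, and let $\beta_{k+1}$ be its class. Then
\begin{equation}\label{degree}
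A_k\cdot\beta_{k+1}\leq(m+1)\,x_{k+1}.
\end{equation}
The class $\beta_{k+1}$ is indecomposable. Indeed, the nef class $D$ would vanish on each summand, and by \eqref{pos} each summand would have smaller $A_k$-degree.

\medskip
\emph{Step 2: the class $\beta_{k+1}$ is good.} Let $\cF_i=T_{X/Y_i}$ for $i\leq k$, and $\cF_{k+1}=T_X$. The last graded piece is $\pi_k^*T_Y$, of rank $m$. By (i),
\[A-\sum_{i=1}^{k+1}x_i\,c_1(\cF_i/\cF_{i-1})=\pi_k^*D,\]
and this class is nef. Proposition \ref{weighted} gives $(m+1)x_{k+1}<1$. Hence, by \eqref{degree},
\begin{equation}\label{short}
A_k\cdot\beta_{k+1}<1 .
\end{equation}
Let $h$ be any rational curve of class $\beta_{k+1}$. By (iii) it has a lift $\tilde h$ with $A\cdot\tilde h<1$, which is free by Lemma \ref{free}. Since $h^*T_Y$ is a quotient of $\tilde h^*T_X$, the curve $h$ is free.

\medskip
\emph{Step 3: the next contraction.} Apply Proposition \ref{quotient} to $\beta_{k+1}$. We obtain a smooth elementary contraction $f:Y\to Y_{k+1}$ with fibers of the required kind, and a class $D'$ with $D=f^*D'$. As $f$ is surjective, $D'$ is nef. Put
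\[A_{k+1}=D'-x_{k+1}K_{Y_{k+1}}.\]
Then (ii) holds at level $k+1$, and
\[A_k=f^*A_{k+1}+x_{k+1}\,c_1(T_{Y/Y_{k+1}}),\]
which gives (i). By this identity and Lemma \ref{lift}, each rational curve $h$ in $Y_{k+1}$ has a lift to $Y$ of $A_k$-degree at most $A_{k+1}\cdot h$. Lifting further to $X$ gives (iii).

The Picard number drops by one at each step, so the construction reaches a point after exactly $r$ steps. This is the tower in (3).

\medskip
\emph{Step 4: the cone of curves.} For $1\leq i\leq r$, consider the rational curves in $X$ whose composite with $\pi_{i-1}$ has class $\beta_i$. Choose one of least $A$-degree, and call its class $\gamma_i$. By (iii) and \eqref{short}, $A\cdot\gamma_i<1$.

Suppose $\gamma_i$ were a sum of two or more classes of rational curves. Since $\beta_i$ is indecomposable, exactly one summand would have nonzero image in $N_1(Y_{i-1})$. Its image would be $\beta_i$ and its $A$-degree would be smaller than that of $\gamma_i$, which is impossible. So $\gamma_i$ is indecomposable, and it is good by Lemma \ref{free}.

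The class $\gamma_i$ is contracted by $\pi_i$ but not by $\pi_{i-1}$. Hence $\gamma_1,\dots,\gamma_r$ is a basis of $N_1(X)$. For $J\subset\{1,\dots,r\}$ let $f_J:X\to X_J$ be the smooth morphism that Proposition \ref{quotient} attaches to $\{\gamma_j\}_{j\in J}$, with $f_\emptyset$ the identity.

Take $J=\{j:j\neq i\}$, and let $L_i$ be the pullback of an ample class on $X_J$. Then $L_i$ is nef, $L_i\cdot\gamma_j=0$ for $j\neq i$, and $L_i\cdot\gamma_i>0$. It follows that every class in $\NE(X)$ has nonnegative coordinates in our basis, that is,
\[\NE(X)=\R_{\geq0}\gamma_1+\dots+\R_{\geq0}\gamma_r .\]
Since $-K_X\cdot\gamma_i\geq2$, Kleiman's criterion shows that $X$ is Fano. This proves (1).

A contraction of $X$ is determined by the face of $\NE(X)$ that it contracts, so it is one of the $f_J$. This proves (2). The last sentence of (3) is Proposition \ref{quotient}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{homog}]
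By \cite[Theorem 35.2]{JL}, all fibers in the tower are rational homogeneous. Such spaces are locally rigid \cite{Bott}, so each map of the tower is a holomorphic fiber bundle. The bases are simply connected, and the fibers have torsion free cohomology concentrated in even degrees. The assertion on cohomology follows by induction from the Serre spectral sequence. If $b_2=1$, the tower has a single step.
\end{proof}

\begin{proof}[Proof of Corollary \ref{KE}]
By Corollary \ref{homog}, $X=G/P$ with $G=\mathrm{Aut}^0(X)$ simple and $P$ maximal. By Matsushima's theorem \cite{Mat}, the metric is invariant under a maximal compact subgroup of $G$. Let $\mathfrak g=\bigoplus\mathfrak g_i$ be the grading by the coefficient of the simple root that defines $P$. If $\mathfrak g_2=0$, the metric is symmetric.

Suppose $\mathfrak g_2\neq0$. We claim that there are roots $\alpha,\beta$ of degree one such that $\alpha$, $\beta$, $\alpha+\beta$ are roots of equal length and $\alpha-\beta$ is not a root.

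If the simple root is long, take the lowest and highest weights of the irreducible $\mathfrak g_0$-module $\mathfrak g_1$. Both are long. The tensor product of their root vectors generates $\mathfrak g_1\otimes\mathfrak g_1$, so their bracket is nonzero, and the claim follows.

If the simple root is short, then since $G=\mathrm{Aut}^0(X)$ the possibilities are $C_m/P_k$ with $1<k<m$, $F_4/P_3$ and $F_4/P_4$. In Bourbaki's notation we take, respectively,
\[(\varepsilon_1-\varepsilon_m,\ \varepsilon_2+\varepsilon_m),\qquad(0011,\ 0110),\qquad(0001,\ 1231).\]

For unit root vectors of degree one, Itoh's formula \cite{Itoh} reads, up to a common positive factor,
\[B(e_\alpha,e_\beta)=(\alpha,\beta)+\tfrac12N_{\alpha,\beta}^2,\]
where $N_{\alpha,\beta}$ is the structure constant in a Weyl basis. For our pair $N_{\alpha,\beta}^2=\frac12|\alpha|^2=-(\alpha,\beta)$. So for some $b>0$,
\[H(e_\alpha)=H(e_\beta)=4b,\qquad B(e_\alpha,e_\beta)=-b.\]
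The mean of $H$ over the vectors $(e_\alpha+\lambda e_\beta)/\sqrt2$ with $|\lambda|=1$ is $\frac14(4b+4b-4b)=b$. Thus \eqref{cond} requires both $b\geq2$ and $b\leq1$, which is absurd.
\end{proof}

\section{Smooth quotients and minimal lifts}\label{S4}

\subsection{The quotient by good classes}
Smoothness of contractions is known when the tangent bundle is nef \cite{DPS, SW}, when all contracted rational curves are free \cite{KW}, and for convex varieties \cite[Lemma 36.1]{JL}. Here freeness is known only in the classes $\beta_i$, so we give a complete argument. It uses the same idea of transport along chains.

\begin{proof}[Proof of Proposition \ref{quotient}]
Let $\cM_i$ be a connected component of the space of genus zero stable maps of class $\beta_i$. Since $\beta_i$ is indecomposable, each such map has domain $\P^1$ and is birational onto its image. Since it is free, $\cM_i$ is a projective manifold, the universal curve $\cU_i\to\cM_i$ is a smooth $\P^1$-fibration, and the evaluation $\cU_i\to Y$ is smooth \cite[II.3]{Kollar}. The evaluation has connected fibers, because its Stein factor is \'etale and $Y$ is simply connected.

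The space $Z_i=\cU_i\times_{\cM_i}\cU_i$ has two evaluation maps to $Y$. For a word $I=(i_1,\dots,i_l)$ let
\[Z_I=Z_{i_1}\times_Y\cdots\times_YZ_{i_l}\]
be the space of chains of type $I$. Its initial and terminal point maps $s,t:Z_I\to Y$ are smooth and projective, with connected fibers.

The image $\Gamma_I$ of $(s,t)$ is an irreducible closed subset of $Y\times Y$. A link of a chain may begin and end at the same point, so $\Gamma_I$ and $\Gamma_{I'}$ both lie in $\Gamma_{II'}$. Hence a $\Gamma_I$ of maximal dimension contains all the others and is an equivalence relation. Fix such a word and write $Z=Z_I$.

The equivalence class of $y$ is the irreducible closed set $F_y=t(s^{-1}(y))$, which we give its reduced structure. Let $L$ and $L'$ be ample on $Y$ and $Z$, and let $e$ be the relative dimension of $s$. Then $\dim F_y$ is the largest $j$ with
\[(t^*L)^j\cdot(L')^{e-j}\cdot[s^{-1}(y)]>0.\]
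In particular it does not depend on $y$.

\medskip
\emph{Each class $F$ is smooth.} The schemes $s^{-1}(F)$ and $t^{-1}(F)$ have the same support. Both are reduced, since $s$ and $t$ are smooth, so they are the same scheme $W$. For $z\in W$, the variety $F$ is smooth at $s(z)$ if and only if $W$ is smooth at $z$, and this holds if and only if $F$ is smooth at $t(z)$. Any two points of $F$ are the endpoints of some $z$, so $F$ is smooth everywhere. Being smooth and rationally chain connected, it is rationally connected \cite[IV.3.10]{Kollar}.

\medskip
\emph{Its normal bundle $N$ is trivial.} On $W$ we have $s^*N\cong N_{W/Z}\cong t^*N$. So for $y\in F$, the pullback of $N$ under the surjection $t:s^{-1}(y)\to F$ is trivial. Hence $N$ and $N^*$ are nef. By \cite[Theorem 1.18]{DPS}, $N$ is an iterated extension of unitary flat bundles. Since $F$ is simply connected and $H^1(F,\cO_F)=0$, the bundle $N$ is trivial.

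\medskip
\emph{The quotient.} We have $H^1(F,N)=0$, and $H^0(F,N)$ maps isomorphically onto each fiber of $N$. So the Hilbert scheme of $Y$ is smooth at $[F]$. Over a small ball $\Delta$ around $[F]$, the universal family maps isomorphically onto a neighborhood $U$ of $F$. Denote the fibers of $U\to\Delta$ by $F_b$.

Every member of $\cM_i$ that meets $F$ lies in $F$. By compactness of $\cM_i$, for $b$ close to $[F]$ every member that meets $F_b$ lies in $U$. It then lies in $F_b$, since $\Delta$ is a ball. So $F_b$ is a union of equivalence classes. It is irreducible and has their common dimension, hence it is a single class.

Thus $y\mapsto[F_y]$ is a holomorphic submersion onto a smooth open subset $Y'$ of the Hilbert scheme. As $Y$ is compact and connected, $Y'$ is a connected component of that scheme. It is therefore a projective manifold, and we have constructed $f:Y\to Y'$.

\medskip
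Each fiber $F$ is connected by chains from the proper families $\cM_i$. Hence $N_1(F)$ is spanned by their members \cite[IV.3.13.3]{Kollar}, and every contracted curve has its class in the span of the $\beta_i$. Conversely, the pullback of an ample class on $Y'$ vanishes on this span. This proves (a).

A class as in (b) restricts to zero in $H^2(F,\R)$. Since $H^1(F,\R)=0$, the sequence
\[H^2(Y',\R)\to H^2(Y,\R)\to H^2(F,\R)\]
is exact, and (b) follows.

Finally let $p=1$. The preimage of $F$ in $\cU_1$ is smooth and connected. So the members of $\cM_1$ contained in $F$ form an irreducible proper covering family, and $N_1(F)$ has dimension one. This family is a whole component of the space of rational curves on $F$, because a deformation inside $F$ is also a deformation inside $Y$. For a member $h$, the triviality of $N$ gives an injection
\[H^1(\P^1,h^*T_F(-1))\hookrightarrow H^1(\P^1,h^*T_Y(-1))=0 .\]
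So $h$ is free in $F$. In particular $-K_F\cdot h>0$, and $F$ is Fano. This proves (c).
\end{proof}

\subsection{Minimal lifts}
The following is a standard use of Mori's bend-and-break; compare \cite[Lemma 1.7]{JL}.

\begin{proof}[Proof of Lemma \ref{lift}]
The lifts of $h$ are the sections of $Y\times_{Y'}\P^1\to\P^1$, and they exist by \cite{GHS}. Choose a lift $\tilde h$ of least degree with respect to an ample line bundle on $Y$. The space of lifts that agree with $\tilde h$ at $0\in\P^1$ has dimension at least
\[\chi\big(\P^1,\tilde h^*T_{Y/Y'}(-1)\big)=c_1(T_{Y/Y'})\cdot\tilde h\]
at the point $\tilde h$.

Suppose this number is positive. Then there are a smooth projective curve $C$ and a rational map $\P^1\times C\dashrightarrow Y$ which, over an open subset of $C$, is a nonconstant family of such lifts of the same degree as $\tilde h$. This map is not a morphism. Otherwise it would contract $\{0\}\times C$, and the rigidity lemma would make the family constant.

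Resolve the map, and consider a fiber over $C$ that contains a point of indeterminacy. The strict transform of that fiber defines a lift of $h$, and the exceptional curves contribute positive degree. So this lift has smaller degree than $\tilde h$, a contradiction.
\end{proof}

\section{Optimality of the constant}\label{S5}

The examples are projective bundles with small fibers. Positivity of $H$ for such metrics is due to Hitchin \cite{Hitchin} for surfaces and to Alvarez--Heier--Zheng \cite{AHZ} in general; see also \cite{YZ}. We need to keep track of the constants.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\pi:X\to\P^1$ be the bundle of lines in $E=\cO\oplus\cO(-1)^{\oplus(n-1)}$. The summand $\cO$ defines a section $C$ with normal bundle $\cO(-1)^{\oplus(n-1)}$. The line bundle $\cO_X(1)$ is globally generated and big, and it has degree zero on $C$. So it defines a birational contraction that contracts $C$. Also $-K_X\cdot C=3-n$, so $X$ is not Fano for $n\geq3$.

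Give $E$ its $SU(2)$-invariant metric, and let $\chi$ be the induced curvature form of $\cO_X(1)$. For $0<t<1/6$ put
\[\omega_t=\pi^*\omega_{FS}+t\chi .\]
By symmetry it suffices to compute over the point $z=0$ of $\P^1$. In the standard trivialization the metric of $E$ is $I+|z|^2P$, where $P$ is an orthogonal projection of $\C^n$. Fix a unit vector $e\in\C^n$, and use $w\in e^\perp$ as a coordinate near $[e]$. A potential for $\omega_t$ is
\[
\Phi=\log(1+|z|^2)+t\log\big(1+|w|^2+|z|^2\langle P(e+w),e+w\rangle\big).
\]
Put $p=\langle Pe,e\rangle\in[0,1]$ and $Q(w)=p|w|^2-\langle Pw,w\rangle$, so that $Q(w)\geq-|w|^2$. At the origin the metric is $(1+tp)|dz|^2+t|dw|^2$. The part of $-\Phi$ of bidegree $(2,2)$ is
\[
\frac{1+tp^2}2|z|^4+\frac t2|w|^4+t|z|^2Q(w).
\]

Let $u=(a,\xi/\sqrt t)$ and $v=(b,\zeta/\sqrt t)$ be unit vectors. The third derivatives of $\Phi$ contribute a nonnegative term to the curvature, so $B(u,v)\geq-\Phi_{u\bar uv\bar v}$. Hence
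\begin{equation}\label{ex}
B(u,v)\geq2|ab|^2+\frac1t\big(|\xi|^2|\zeta|^2+|\langle\xi,\zeta\rangle|^2\big)-|a\zeta+b\xi|^2 .
\end{equation}
Since $|a|^2+|\xi|^2\leq1$ and $|b|^2+|\zeta|^2\leq1$, the Cauchy--Schwarz inequality gives $|a\zeta+b\xi|\leq1$. Thus $B\geq-1$.

Now take $v=u$ and write $\sigma=|\xi|^2$. Then $1\geq|a|^2\geq1-\sigma-t$, so $|a|^4\geq2|a|^2-1\geq1-2\sigma-2t$. By \eqref{ex},
\[
H(u)\geq2|a|^4+\frac{2\sigma^2}t-4\sigma\geq2-4t-8\sigma+\frac{2\sigma^2}t\geq2-12t .
\]
The metric $(1-6t)\omega_t$ therefore has $H\geq2$ and $B\geq-(1-6t)^{-1}$. It remains to take $t$ small.
\end{proof}

\section{Discussions}\label{S6}

We close with some problems that are left open.

\begin{enumerate}
\item Does \eqref{cond} force $X$ to be biholomorphic to a Hermitian symmetric space? Corollary \ref{KE} says so for Einstein metrics with $b_2=1$. Freeness of rational curves cannot decide the question, since it holds on every rational homogeneous space. What is missing is a quantitative form of the holonomy argument in \cite{Mok}.

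\item A first step would be to prove that $X$ is homogeneous when $b_2>1$. By \cite[Theorem 37.1]{JL}, it would suffice to show that all rational curves on $X$ are free. Lemma \ref{free} covers only those of small area.

\item Is there a version of Theorem \ref{main} in which $\min H$ is taken separately at each point? Our argument compares curvatures at different points and does not give this. For surfaces, a sharp theorem under pointwise holomorphic pinching was recently obtained by Wang \cite{Wang}.

\item Condition \eqref{cond} makes sense for the transverse curvature of a Sasaki manifold. It holds for the positively curved weighted spheres of \cite{HS}, and it holds after a small change of Reeb field on the homogeneous circle bundles over Hermitian symmetric spaces of compact type, in each case up to scaling. Are these, up to simple deformation and finite quotients, the only examples? Lemma \ref{free} uses that degrees are integers, which already fails on orbifolds, so a new idea is needed.
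\end{enumerate}

\end{document}
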